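# The classification of orthogonal hypergeometric groups of degree five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bajpai and Singh listed the 77 integral orthogonal hypergeometric groups of degree five and proved that 23 previously undecided ones are arithmetic. After later work, eight remained undecided. We settle all eight: the seven of signature (3,2) are arithmetic, and the one of signature (4,1) is thin. We also prove an arithmeticity criterion valid in every degree n ≥ 5. All computations are displayed and can be checked by hand.

## 1. Introduction

Let f, g be coprime products of cyclotomic polynomials Φ_m, both of degree n, with f(0)/g(0) = −1. The hypergeometric group Γ(f,g) is generated by their companion matrices A, B. It preserves a nondegenerate rational quadratic form Q, unique up to a scalar, and A⁻¹B is a reflection. If Γ(f,g) is primitive and infinite, it is Zariski dense in O_Q [BH, Theorem 6.5]. It is then called *arithmetic* if it has finite index in O_Q(ℤ), and *thin* otherwise.

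### Previous results

For n = 5, Bajpai and Singh [BS] list the 77 pairs up to scalar shift. We use their numbering. Four of the groups are finite and the others are Zariski dense.

* **Signature (3,2), 56 groups.** Arithmeticity was proved for 11 by Venkataramana [V2], for 2 by Singh [Si], for 23 by Bajpai–Singh [BS], and for one more by Bajpai–Singh–Singh [BSS]. Bajpai and Nitsche [BN] proved that 12 are thin. Filip also obtained this (see [BN, Remark 1]).
* **Signature (4,1), 17 groups.** Thinness was proved for 7 by Fuchs–Meiri–Sarnak [FMS] and for 9 by Bajpai–Nitsche [BN].

This leaves the following eight groups [BN, Tables 2 and 4].

| No. | f | g | Signature | Settled in |
|---|---|---|---|---|
| 52 | Φ₁⁵ | Φ₂Φ₃² | (3,2) | §3 |
| 61 | Φ₁³Φ₄ | Φ₂Φ₃² | (3,2) | §3 |
| 63 | Φ₁³Φ₆ | Φ₂Φ₃² | (3,2) | §3 |
| 66 | Φ₁Φ₁₀ | Φ₂Φ₃² | (3,2) | §3 |
| 55 | Φ₁⁵ | Φ₂Φ₄Φ₆ | (3,2) | §5.2 |
| 64 | Φ₁³Φ₆ | Φ₂Φ₃Φ₄ | (3,2) | §5.4 |
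| 53 | Φ₁⁵ | Φ₂Φ₃Φ₄ | (3,2) | §5.5 |
| 77 | Φ₁Φ₁₀ | Φ₂Φ₅ | (4,1) | §6 |

### New results

**Theorem A.** *The groups 52, 53, 55, 61, 63, 64 and 66 are arithmetic. The group 77 is thin.*

Together with the results above, this completes the classification.

**Corollary.** *Of the 77 groups, 4 are finite, 44 are arithmetic and 29 are thin. The thin groups are the 17 groups of signature (4,1) and the groups 48–51, 54, 56–60, 62 and 65.*

In particular, exactly 31 of the 43 groups considered in the main theorem of [BS] are arithmetic. Of the 14 groups with maximally unipotent monodromy (f = Φ₁⁵), exactly 5 are arithmetic.

Four of the eight cases follow from a general theorem.

**Theorem B.** *Let V be a nondegenerate rational quadratic space of dimension n ≥ 5. Let Γ ⊂ O(V) be a Zariski dense subgroup preserving a lattice L. Suppose Γ contains a reflection and an element 1+N with N² = 0 and rank N = 2. Then Γ has finite index in O(L).*

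**Corollary C.** *Let (f,g) be a primitive pair as above, of any degree n ≥ 5. Suppose g = Φ_m²h, where m ∈ {3,4,6} and Φ_m h is squarefree. Then Γ(f,g) is arithmetic.*

No further condition is imposed on f. By comparison, the arithmetic families of [V2] have degree n ≡ 5 mod 6 and restrict the shape of both polynomials.

**Sources of the methods.** Producing unipotent elements from reflections that fix an isotropic vector follows [V2]. Theorem B was suggested by the symplectic criterion of Bajpai–Dona–Nitsche [BDN, Lemma 1], through the isogeny Sp₄ → SO(3,2). Proving thinness by comparison with a hyperbolic reflection group is an idea of [FMS].

## 2. Eichler transformations

In §§2–4, V is a nondegenerate rational quadratic space of dimension n ≥ 5 with bilinear form ( , ). The group Γ ⊂ O(V) is Zariski dense and preserves a lattice. Arithmeticity does not depend on the lattice chosen. Isotropic vectors are always nonzero.

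For (r,r) ≠ 0, let s_r(z) = z − 2(z,r)r/(r,r). We call r a **root** of Γ if s_r ∈ Γ. The set of roots is invariant under Γ and under nonzero scalars. If it is nonempty it spans V, because Γ acts irreducibly.

For x isotropic and y ∈ x^⊥, put

$$E(x,y)z=z+(z,y)x-(z,x)y-\tfrac12(y,y)(z,x)x .$$

This is the exponential of the skew operator x∧y : z ↦ (z,y)x − (z,x)y. The map y ↦ E(x,y) identifies the additive group x^⊥/ℚx with the rational points of the unipotent radical U_x of the stabilizer of ℚx. For σ ∈ O(V) we have σE(x,y)σ⁻¹ = E(σx,σy). Define

$$T_x=\{y\in x^\perp : E(x,my)\in\Gamma\ \text{ for some integer } m\ge1\}.$$

This is a ℚ-subspace of x^⊥ containing x, and γT_x = T_{γx} for γ ∈ Γ. If x and y are orthogonal isotropic vectors, then E(y,x) = E(x,y)⁻¹, so

$$y\in T_x\iff x\in T_y. \tag{1}$$

**Lemma 1.** *Let x be isotropic and let r ∈ x^⊥ be a root. Then r ∈ T_x in each of the following cases:*

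*(a) (y,r) ≠ 0 for some y ∈ T_x;*

*(b) r + cx is a root for some c ≠ 0.*

*Proof.* (a) The reflection s_r fixes x, so it preserves T_x. Hence T_x contains y − s_r y, a nonzero multiple of r.

(b) Put E = E(x, cr/(r,r)). Then Er = r + cx and s_rE⁻¹s_r = E. So Γ contains s_{r+cx}s_r = Es_rE⁻¹s_r = E². ∎

We use the following theorem of Tits, Raghunathan [Ra] and Venkataramana [V1], in the form stated in [V2, §3.1].

> Let G be an absolutely almost simple ℚ-group of real rank at least 2. Let U and U⁻ be the unipotent radicals of opposite proper parabolic ℚ-subgroups. A subgroup of G(ℤ) that contains finite index subgroups of U(ℤ) and U⁻(ℤ) has finite index in G(ℤ).

**Lemma 2.** *If SO(V) has real rank at least 2 and T_x = x^⊥ for some isotropic x, then Γ is arithmetic.*

*Proof.* Choose γ ∈ Γ with (γx,x) ≠ 0. The stabilizers of ℚx and ℚγx are opposite parabolic subgroups. By hypothesis, Γ contains finite index subgroups of U_x(ℤ) and U_{γx}(ℤ). Apply the theorem to Γ ∩ SO(V). ∎

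## 3. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* The adjoint of 1+N is its inverse 1−N, so N is skew. Since N² = 0, its image P is a totally isotropic plane. For any basis x,y of P, the operator N is a nonzero multiple of x∧y, so y ∈ T_x. Also SO(V) has real rank at least 2.

Choose a root r not orthogonal to P, and a basis x,y of P with (x,r) = 0 and (y,r) ≠ 0. Put y′ = s_r y. Then y and y′ are isotropic vectors in T_x, and

$$(y,y')=-2(y,r)^2/(r,r)\ne0 .$$

By Lemma 2 it suffices to prove T_x = x^⊥. Suppose this fails.

**Step 1: a generic conjugate of P.** For σ ∈ SO(V) put

$$z(\sigma)=(\sigma y,x)\,\sigma x-(\sigma x,x)\,\sigma y\ \in\ \sigma P\cap x^\perp .$$

Every isotropic z ∈ x^⊥ ∖ ℚx is a multiple of some z(σ). To see this, choose w ⊥ z with (w,x) = 1. Then z and w − ½(w,w)x span a totally isotropic plane not contained in x^⊥. By Witt's theorem this plane is σP for some σ ∈ O(V). Since n ≥ 5, the space P^⊥ contains an anisotropic vector, and its reflection lets us arrange det σ = 1.

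These vectors z include y and y′. They span x^⊥, because the nondegenerate isotropic space x^⊥/ℚx is spanned by its isotropic vectors. Hence each of the conditions

$$z(\sigma)\notin T_x,\qquad (z(\sigma),y)\neq0,\qquad (z(\sigma),y')\ne0$$

defines a nonempty Zariski open subset of the irreducible variety SO(V). Choose γ ∈ Γ ∩ SO(V) satisfying all three, and put z = z(γ).

Choose z′ ∈ γP with (z′,x) ≠ 0. Then z,z′ is a basis of γP. After rescaling z′, we have E(z,z′) ∈ Γ.

**Step 2: the contradiction.** Put u = (z,y′)y − (z,y)y′ ∈ T_x. This vector is orthogonal to x and z, and

$$(u,u)=-2(z,y)(z,y')(y,y')\ne0 .$$

Rescale u so that E(x,u) ∈ Γ. The images of x and u under E(z,z′) are

$$x_1=x+(x,z')z,\qquad u_1=u+(u,z')z ,$$

so u₁ ∈ T_{x₁}. The element E(x,u) fixes x₁ and sends u₁ to u₁ + (u,u)x. Therefore x ∈ T_{x₁}, and (1) gives x₁ ∈ T_x. Since (x,z′) ≠ 0, it follows that z ∈ T_x. This contradicts the choice of γ. ∎

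*Proof of Corollary C.* A companion matrix has one Jordan block for each eigenvalue. So B has two blocks of size 2, and all its other blocks have size 1. Its eigenvalues are roots of unity, so some power of B equals 1+N with N² = 0 and rank N = 2. In particular Γ(f,g) is infinite, hence Zariski dense. It contains the reflection A⁻¹B, so Theorem B applies. ∎

Taking g = Φ₂Φ₃² shows that **the groups 52, 61, 63 and 66 are arithmetic.**

## 4. A second criterion

The group 53 needs one more criterion.

**Proposition 3.** *Let V have signature (3,2), and let x be isotropic. Suppose T_x contains a nondegenerate indefinite plane Π, and Π contains a root r. Then Γ is arithmetic.*

We use Vaserstein's theorem ([Va]; see also [Li]).

> If F is a real quadratic field and m ≥ 1, the upper and lower unitriangular matrices with off-diagonal entry in m𝒪_F generate a finite index subgroup of SL₂(𝒪_F).

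*Proof.* If Π contains a rational isotropic vector y, then x,y span a totally isotropic plane. Theorem B then applies to a power of E(x,y). So assume Π is anisotropic over ℚ.

Let H be the hyperbolic plane. Call a subspace W ⊂ V **good** if W is isometric to H ⊥ Π and u^⊥ ∩ W ⊂ T_u for every isotropic u ∈ W. The group Γ permutes the good subspaces.

**Claim.** *Let z be isotropic, and let D = ℚz ⊕ Π′ ⊂ T_z with Π′ isometric to Π. If ρ is a root with (ρ,z) ≠ 0, then W = D + ℚρ is good.*

Indeed, W = ⟨z,ρ⟩ ⊥ (D ∩ ρ^⊥) ≅ H ⊥ Π, and z^⊥ ∩ W = D ⊂ T_z. The reflection s_ρ preserves W. So z′ = s_ρ z, which is not proportional to z, satisfies z′^⊥ ∩ W ⊂ T_{z′}.

The space W is isotropic, and its determinant is positive and not a square. Hence Spin(W) ≅ Res_{F/ℚ} SL₂ for a real quadratic field F. Let π : SL₂(F) → SO(W) ⊂ SO(V) be the resulting homomorphism. The isotropic lines ℚu ⊂ W correspond to the points of ℙ¹(F). The map π sends the unipotent group fixing such a point isomorphically onto {E(u,y) : y ∈ u^⊥ ∩ W}.

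We may assume that z and z′ correspond to ∞ and 0. Then π⁻¹(Γ) contains the upper and lower unitriangular matrices over m𝒪_F for some m. By Vaserstein's theorem it contains a finite index subgroup of SL₂(𝒪_F). It therefore contains a positive power of every unipotent element of SL₂(F). This proves the Claim.

Since the roots span V, the Claim applied to ℚx ⊕ Π gives a good subspace. By Zariski density, some Γ-translate W of it contains neither x nor r. As W is a hyperplane, there is c ≠ 0 with

$$w=r+cx\in W .$$

We have w ∈ T_x and (w,w) = (r,r) ≠ 0. By Witt cancellation, Y = w^⊥ ∩ W is isometric to H ⊥ (r^⊥ ∩ Π). So Y is a nondegenerate isotropic ternary space. It has infinitely many isotropic lines, and each plane in Y contains at most two of them.

The vector x is not orthogonal to Y, since otherwise it would lie in the anisotropic line W^⊥. So M = Y ∩ x^⊥ is a plane.

Let z ∈ Y ∖ M be isotropic. Then (z,r) = −c(z,x) ≠ 0. Since W is good, the Claim applies to D = z^⊥ ∩ W and the root r. Thus

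$$W_z=(z^\perp\cap W)+\mathbb Q r$$

is good. It contains w and r, and hence x. Consequently

$$T_x\ \supset\ x^\perp\cap W_z\ \supset\ M\cap z^\perp\ \ne\ 0 .$$

There are infinitely many choices for the line ℚz, and a nonzero vector of Y is orthogonal to at most two of them. So the subspaces M ∩ z^⊥ span M. It follows that T_x contains the four-dimensional space M ⊕ ℚw ⊕ ℚx. Hence T_x = x^⊥, and Lemma 2 applies. ∎

## 5. The groups 55, 64 and 53

### 5.1. Models and extra symmetries

Let V be a nondegenerate rational quadratic space of dimension 5. Take B ∈ O(V) and an anisotropic vector v. Put A = Bs_v and c_k = 2(Bᵏv,v)/(v,v). Since A − B has rank one, the matrix determinant lemma gives the power series identity

$$\det(1-\xi A)=\det(1-\xi B)\Big(1+\sum_{k\ge1}c_k\xi^k\Big). \tag{2}$$

Thus the characteristic polynomial g of B and the numbers c₁,…,c₅ determine the characteristic polynomial f of A.

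Suppose f and g are coprime. By Levelt's theorem [BH, Theorem 3.5], the pair (A,B) is conjugate over ℂ to the pair of companion matrices. Both pairs are rational, so they are conjugate over ℚ. We may therefore identify Γ(f,g) with ⟨B,s_v⟩.

In the three cases of this section, B has order 12, (v,v) = 2, and all c_k are integers. Let Σ = {±Bᵏv}. This finite set spans V, by irreducibility. Let R be the group generated by the reflections in Σ, and let K be the finite group of all isometries preserving Σ. Then K normalizes R. Put

$$\widehat\Gamma=RK\ \supset\ R\langle B\rangle=\Gamma(f,g).$$

This group preserves the lattice ℤΣ and contains Γ(f,g) with finite index. It suffices to prove that it is arithmetic. **For the rest of §5, roots and the spaces T_x refer to $\widehat\Gamma$.**

In each table below, a row records a root y, a vector p ∈ Σ, and the number (y,p). The next row begins with the root s_p y = y − (y,p)p.

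### 5.2. The group 55

Take V = ℚ⁵ with the form z₁² + z₂² + z₃² − z₄² − z₅², and put

$$B(z_1,z_2,z_3;z_4,z_5)=-(z_3,z_1,z_2;-z_5,z_4),\qquad v=(2,1,1;2,0).$$

Then det(1−ξB) = (1+ξ³)(1+ξ²) and (c₁,…,c₅) = (−5, 9, −6, 1, −5). Formula (2) gives det(1−ξA) = (1−ξ)⁵. So this is the group 55.

Up to sign, Σ consists of the vectors whose first block is a permutation of (2,1,1) and whose second block is (±2,0) or (0,±2). Put

$$x=(1,0,0;1,0),\qquad d=(0,1,-1;0,0),\qquad e=(0,0,0;0,1).$$

The reflections s_d and s_e lie in K. So v, d, e are mutually orthogonal roots. The vector x is isotropic, and x, v, d, e is a basis of x^⊥. Starting from e, we compute:

| y | p | (y,p) |
|---|---|---|
| (0,0,0; 0,1) | (1,2,1; 0,−2) | 2 |
| (−2,−4,−2; 0,5) | (1,1,2; −2,0) | −10 |
| (8,6,18; −20,5) | (1,2,1; 0,2) | 28 |
| r = (−20,−50,−10; −20,−51) | | |

We have

$$r=40x-30v-20d-51e\in x^\perp .$$

The vector −s_v s_d s_e r = r − 80x is also a root. By Lemma 1(b), r ∈ T_x. None of v, d, e is orthogonal to r, so all three lie in T_x by Lemma 1(a). Hence T_x = x^⊥, and **the group 55 is arithmetic** by Lemma 2.

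### 5.3. A common model for the groups 64 and 53

For positive integers λ, μ, ν, take

$$V=\{(t;b_1,b_2,b_3;z_1,z_2)\in\mathbb Q^6: b_1+b_2+b_3=0\}$$

with the form

$$\frac{t^2}{\lambda}-\frac{b_1^2+b_2^2+b_3^2}{3\mu}+\frac{z_1^2+z_2^2}{\nu}$$

of signature (3,2). Let ω₁ = (2,−1,−1), ω₂ = (−1,2,−1) and ω₃ = (−1,−1,2). Put

$$p_i^\pm=(\lambda;\ \mu\omega_i;\ \pm\nu,0),\qquad q_i^\pm=(\lambda;\ -\mu\omega_i;\ 0,\pm\nu).$$

For y = (t; b₁,b₂,b₃; z₁,z₂) we have

$$(y,p_i^\pm)=t-b_i\pm z_1,\qquad (y,q_i^\pm)=t+b_i\pm z_2 .$$

These twelve vectors have norm λ − 2μ + ν, which equals 2 for both choices of parameters below. Let

$$B(t;b_1,b_2,b_3;z_1,z_2)=(-t;b_3,b_1,b_2;-z_2,z_1),\qquad v=p_1^+ .$$

Then Σ consists of the twelve vectors and their negatives. The characteristic polynomial of B is Φ₂Φ₃Φ₄, so

$$\det(1-\xi B)=1+2\xi+3\xi^2+3\xi^3+2\xi^4+\xi^5 .$$

Formula (2) identifies the two groups:

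| (λ,μ,ν) | (c₁,…,c₅) | det(1−ξA) | Group |
|---|---|---|---|
| (12,6,2) | (−6, 16, −24, 20, −6) | (1−ξ)³(1−ξ+ξ²) | 64 |
| (16,9,4) | (−7, 21, −34, 29, −7) | (1−ξ)⁵ | 53 |

The group K contains the permutations of the b_i, the sign changes of z₁ and z₂, and the involution

$$J(t;b_1,b_2,b_3;z_1,z_2)=(-t;b_1,b_3,b_2;z_2,z_1).$$

In particular, the following are mutually orthogonal roots:

$$d=(0;0,1,-1;0,0),\qquad e_1=(0;0,0,0;1,0),\qquad e_2=(0;0,0,0;0,1).$$

### 5.4. The group 64

Take (λ,μ,ν) = (12,6,2). The vector x = (2; 2,−1,−1; 0,0) is isotropic, and x, d, e₁, e₂ is a basis of x^⊥. Since e₁ + 3x = p₁⁺/2 is a root, Lemma 1(b) gives e₁ ∈ T_x. Starting from e₁, we compute:

| y | p | (y,p) |
|---|---|---|
| (0; 0,0,0; 1,0) | p₂⁺ = (12; −6,12,−6; 2,0) | 1 |
| (−12; 6,−12,6; −1,0) | q₁⁻ = (12; −12,6,6; 0,−2) | −6 |
| (60; −66,24,42; −1,−12) | p₃⁺ = (12; −6,−6,12; 2,0) | 17 |
| (−144; 36,126,−162; −35,−12) | q₂⁺ = (12; 6,−12,6; 0,2) | −30 |
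| r = (216; 216,−234,18; −35,48) | | |

We have

$$r=108x-126d-35e_1+48e_2\in x^\perp .$$

Since (r,e₁) ≠ 0, Lemma 1(a) gives r ∈ T_x. Since (r,d) and (r,e₂) are nonzero, it then gives d, e₂ ∈ T_x. Hence T_x = x^⊥, and **the group 64 is arithmetic** by Lemma 2.

### 5.5. The group 53

Take (λ,μ,ν) = (16,9,4). The vector x = (0; 6,−3,−3; 2,2) is isotropic, orthogonal to d, and fixed by J. Starting from p₁⁻, we compute:

| y | p | (y,p) |
|---|---|---|
| (16; 18,−9,−9; −4,0) | q₃⁻ = (16; 9,9,−18; 0,−4) | 7 |
| (−96; −45,−72,117; −4,28) | p₂⁻ = (16; −9,18,−9; −4,0) | −20 |
| (224; −225,288,−63; −84,28) | q₁⁺ = (16; −18,9,9; 0,4) | 27 |
| (−208; 261,45,−306; −84,−80) | p₂⁻ = (16; −9,18,−9; −4,0) | −169 |
| r = (2496; −1260,3087,−1827; −760,−80) | | |

We have

$$r=r_0-210x,\qquad r_0=(2496;\,0,2457,-2457;\,-340,340).$$

Since Jr₀ = −r₀ and Jx = x, the vectors r₀ and r are orthogonal to x. Moreover −Jr = r + 420x is a root. By Lemma 1(b), r ∈ T_x. Since (r,d) = −182 ≠ 0, Lemma 1(a) gives d ∈ T_x.

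Finally, (r,r) = 2 and (d,d) < 0. So ⟨r,d⟩ is a nondegenerate indefinite plane in T_x that contains a root. By Proposition 3, **the group 53 is arithmetic.**

## 6. The group 77 is thin

Take

$$V=\{(t;z_1,\dots,z_5)\in\mathbb Q^6:\ z_1+\dots+z_5=0\}$$

with the form −5t² + z₁² + ⋯ + z₅² of signature (4,1). Put

$$B(t;z_1,\dots,z_5)=(-t;z_3,z_5,z_4,z_2,z_1),\qquad v=(1;1,1,0,-1,-1).$$

The permutation of the z_i is a 5-cycle, so B has characteristic polynomial Φ₂Φ₅. We have (v,v) = −1 and (c₁,…,c₅) = (−4, 8, −12, 16, −18). Formula (2) gives

$$\det(1-\xi A)=1-2\xi+2\xi^2-2\xi^3+2\xi^4-\xi^5 ,$$

so f = Φ₁Φ₁₀. Thus Γ = ⟨B,s_v⟩ is the group 77. We place it in a finite extension of a reflection group of infinite covolume.

**Step 1: the reflection group.** For 1 ≤ i ≤ 4, let a_i be the vector with z_i = 1, z_{i+1} = −1 and all other coordinates zero. The reflections in these four vectors generate all permutations of the z_i. We have (v,a₁) = (v,a₄) = 0 and (v,a₂) = (v,a₃) = 1. Put

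$$a_2'=-(a_1+a_2+2v),\qquad a_3'=-(a_3+a_4+2v).$$

The Gram matrix of Δ = (a₁, a₂, a₂′, a₃, a₃′, a₄) is

$$\begin{pmatrix}
2&-1&-1&0&0&0\\
-1&2&-3&-1&-1&0\\
-1&-3&2&-1&-1&0\\
0&-1&-1&2&-3&-1\\
0&-1&-1&-3&2&-1\\
0&0&0&-1&-1&2
\end{pmatrix}.$$

Let ℍ⁴ = {y ∈ V⊗ℝ : (y,y) = −1, t > 0}, and let

$$\mathcal P=\{y\in\mathbb H^4:(y,a)\ge0\ \text{ for all }a\in\Delta\}.$$

The products of v with the vectors of Δ are (0,1,1,1,1,0). The vector w = (7; 5,4,3,2,−14) has (w,w) = 5 > 0, and its products with the vectors of Δ are (1,1,26,1,11,16).

The open segment from v to w therefore contains a real isotropic vector with t > 0 at which all six inequalities are strict. So 𝒫 contains all points of ℍ⁴ sufficiently near the corresponding boundary point. In particular **𝒫 contains a half-space and has infinite volume.**

By the Gram matrix, any two walls of 𝒫 meet at angle π/2 or π/3, or are ultraparallel. A polyhedron whose dihedral angles are submultiples of π is a fundamental domain for the discrete group generated by the reflections in its walls [Vi]. Hence G = ⟨s_a : a ∈ Δ⟩ is discrete and has infinite covolume.

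**Step 2: a finite extension of G contains Γ.** Put

$$\tau=-s_vs_{a_1}s_{a_4},\qquad \varphi(t;z_1,\dots,z_5)=(t;-z_5,\dots,-z_1).$$

The vectors v, a₁, a₄ are mutually orthogonal, so τ is an involution fixing each of them. Using s_v y = y + 2(y,v)v, we find

$$\tau a_2=-s_v(a_1+a_2)=a_2',\qquad \tau a_3=-s_v(a_3+a_4)=a_3' .$$

The involution φ fixes v and exchanges a₁ ↔ a₄, a₂ ↔ a₃ and a₂′ ↔ a₃′. It therefore commutes with τ.

Both τ and φ permute Δ. So the finite group S = ⟨−1, τ, φ⟩ normalizes G, and G has finite index in GS.

Now s_v = −τs_{a₁}s_{a₄} lies in GS. So does B, which is the product of −φ and a permutation of the z_i. Hence Γ ⊂ GS, and Γ has infinite covolume. Since O_Q(ℤ) has finite covolume by the Borel–Harish-Chandra theorem, **the group 77 is thin.**

This completes the proof of Theorem A. ∎

## References

[BDN] J. Bajpai, D. Dona, M. Nitsche, *Arithmetic monodromy in Sp(2n)*, arXiv:2209.07402.

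[BH] F. Beukers, G. Heckman, *Monodromy for the hypergeometric function ₙFₙ₋₁*, Invent. Math. 95 (1989), 325–354.

[BN] J. Bajpai, M. Nitsche, *Thin monodromy in O(5)*, Ann. Math. Québec, doi:10.1007/s40316-024-00222-x; arXiv:2204.11770.

[BS] J. Bajpai, S. Singh, *On orthogonal hypergeometric groups of degree five*, Trans. Amer. Math. Soc. 372 (2019), 7541–7572.

[BSS] J. Bajpai, S. Singh, S. V. Singh, *Arithmeticity of some hypergeometric groups*, arXiv:2201.08586.

[FMS] E. Fuchs, C. Meiri, P. Sarnak, *Hyperbolic monodromy groups for the hypergeometric equation and Cartan involutions*, J. Eur. Math. Soc. 16 (2014), 1617–1671.

[Li] B. Liehl, *On the group SL₂ over orders of arithmetic type*, J. Reine Angew. Math. 323 (1981), 153–171.

[Ra] M. S. Raghunathan, *A note on generators for arithmetic subgroups of algebraic groups*, Pacific J. Math. 152 (1992), 365–373.

[Si] S. Singh, *Orthogonal hypergeometric groups with a maximally unipotent monodromy*, Exp. Math. 24 (2015); arXiv:1406.5861.

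[V1] T. N. Venkataramana, *On systems of generators of arithmetic subgroups of higher rank groups*, Pacific J. Math. 166 (1994), 193–212.

[V2] T. N. Venkataramana, *Hypergeometric groups of orthogonal type*, J. Eur. Math. Soc. 19 (2017), 581–599; arXiv:1402.2565.

[Va] L. N. Vaserstein, *On the group SL₂ over Dedekind rings of arithmetic type*, Mat. Sb. 89 (1972), 313–322.

[Vi] E. B. Vinberg, *Hyperbolic reflection groups*, Russian Math. Surveys 40 (1985), 31–75.
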